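\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,array,longtable,enumitem,hyperref}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Sym}{\operatorname{S}}
\newcommand{\FF}{\mathbb F}
\newcolumntype{L}[1]{>{\raggedright\arraybackslash}p{#1}}
\newcommand{\pair}[1]{\multicolumn{3}{L{14.3cm}|}{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Branching rules via a dimension count]
{Branching rules for spherical actions on flag varieties\\ via a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a connected reductive subgroup of a simple algebraic group $G$, and
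suppose that $H$ acts spherically on a flag variety $X$ of $G$. The restrictions
to $H$ of the simple $G$-modules arising from line bundles on $X$ are then governed
by a free monoid. Avdeev and Petukhov found its generators when $H$ is symmetric
and when $G=\SL_n$. We give a simpler proof of their results. The Weyl dimension
formula provides a numerical test for a list of generators to be complete, so the
rank of the monoid need not be found beforehand. Apart from the known lists of
spherical actions, which are also the starting point of the original proof, we use
no theory of spherical varieties, and we need no computer.
\end{abstract}

\maketitle

\section{Introduction}

A branching rule for connected reductive groups $G\supset H$ tells how simple
$G$-modules split on restriction to $H$. Such rules are complicated in general, but
on families of modules that restrict without multiplicities they can often be
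written down in a few lines.

Let $G$ be semisimple and simply connected, with fundamental weights
$\pi_1,\dots,\pi_s$. A subset $I$ of $S=\{1,\dots,s\}$ defines a flag variety $X_I$
of $G$ and a monoid $\Lambda_I^+(G)$ generated by the $\pi_i$ with $i\in I$. Write
$R_K(\lambda)$ for the simple module of a group $K$ with highest weight $\lambda$.
The \emph{restricted branching monoid} is
\[
\Gamma_I(G,H)=\{(\lambda;\mu)\mid \lambda\in\Lambda^+_I(G)
\text{ and $R_H(\mu)$ occurs in }R_G(\lambda)|_H\}.
\]
Vinberg and Kimelfeld \cite{VK} showed that all these restrictions are multiplicity
free exactly when $X_I$ is \emph{$H$-spherical}, that is, when a Borel subgroup of
$H$ has an open orbit in $X_I$. The monoid then determines the restrictions.

For simple $G$, Avdeev and Petukhov \cite{AP2} distinguish four situations in which
the spherical actions had been classified. We keep their labels:
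\begin{enumerate}[label=(C\arabic*)]
\item Levi subgroups $H$ (see \cite[\S\,5.2]{AP2} for the history, and for the
monoids, which come from work of Ponomareva);
\item symmetric subgroups $H$ (see \cite{HNOO});
\item arbitrary $H$ in $G=\SL_n$ (see \cite{AP1});
\item maximal reductive $H$ in exceptional $G$, with $|I|=1$ (see \cite{Nie}, which
also gives the monoids).
\end{enumerate}
The main results of \cite{AP2}, Theorems 5.6 and 5.9 there, give the rank and the
generators of $\Gamma_I(G,H)$ in cases (C2) and (C3). They leave aside Levi
subgroups and, in case (C3), projective spaces, for which the answer was known.
Some of the rules had appeared earlier, for instance in \cite{Ok,AkP,Ali,Nie}. Our
aim is a simpler proof of both theorems, which are Theorems~\ref{thm_sym}
and~\ref{thm_sl} below.

The proof in \cite{AP2} has two stages. The rank is found first. A theorem of
Panyushev \cite{Pan} replaces $X_I$ by the normal space to a closed $H$-orbit; this
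space is identified in each case, and its rank is taken from the classification of
spherical modules. The generators are then found by decomposing the modules
$R_G(\pi_i)$ and $R_G(\pi_i+\pi_j)$ completely, with the help of the rules for case
(C1), other known branching rules, and the program LiE. Similar two-stage arguments
are used in \cite{Nie} and \cite{AP3}. For the related extended weight monoids
there are general procedures \cite{Avd,PvP} based on the structure theory of
spherical homogeneous spaces.

We omit the first stage. For a set $E$ of indecomposable elements of the monoid,
let $d(E)$ be the number of positive roots of $H$ that are nonorthogonal to $\mu$
for some $(\lambda;\mu)\in E$. The Weyl dimension formula gives
\[
|E|+d(E)\le |I|+\dim X_I .
\]
The left side grows strictly with $E$, so a list that attains equality is complete.
The second stage also shrinks. We decompose only fundamental modules, and each of
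the other generators is exhibited directly: as a Wronskian of two highest weight
vectors, as a contraction of a decomposable tensor, or as a visible summand of a
tensor power. As in \cite{AP2}, the lists of spherical triples $(G,H,I)$ are quoted
from \cite{HNOO,AP1}; we do not reprove these classifications.

The ingredients have well-known antecedents. For the full set of generators, the
above inequality is an equality, and this is a form of the dimension formula that
follows from the local structure theorem \cite{BLV}. The closest use of such a count
for the present problem is in \cite{Nie}, where the number of generators is found
by computing generic unipotent orbits in the normal space. Growth estimates for
multiplicities are studied in \cite{AkP,Tim}. The proof of freeness by unique
factorization is standard; compare \cite[Lemma~1]{Lit}. The Wronskian is the first
transvectant of classical invariant theory, and Proposition~\ref{prop_W} is an
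elementary counterpart of Luna's result that a simple root moving two colors is a
spherical root \cite{Lu}. Our contribution is to observe that the easy inequality
lets each list certify itself, and that these constructions supply all the lists.

The paper is arranged as follows. Notation is fixed in \S\,\ref{s_not}, and
\S\,\ref{s_pre} states the standard facts about small representations that we use.
The general arguments are in \S\,\ref{s_gen}. The theorems and tables appear in
\S\,\ref{s_main}, and the proofs for cases (C2) and (C3) are completed in
\S\,\ref{s_C2} and \S\,\ref{s_C3}.

\section{Notation and conventions}\label{s_not}

The ground field $\FF$ is algebraically closed of characteristic $0$. The group $G$
is semisimple and simply connected, $H\subset G$ is connected and reductive, and
$\mathfrak g,\mathfrak h$ are their Lie algebras. We fix a Borel subgroup
$B_H\subset H$ and write $H'$ for the derived subgroup of $H$. We have
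$X_I=G/P_I^-$, where $P_I^-$ is the parabolic subgroup that contains the negative
Borel subgroup and whose characters are the integer combinations of the $\pi_i$,
$i\in I$.

Fundamental weights are numbered as in \cite{Bo}. In the second component of a pair
$(\lambda;\mu)$, the symbols $\pi_k$ and $\pi'_k$ refer to the first and the second
factor of $H'$. We set $\pi_0=0$, and $\pi_m=0$ for $\SL_m$. A weight
\emph{involves} a fundamental weight if the corresponding coefficient is nonzero.

For $\Spin_m$ or $\SO_m$ with $m\ge3$ we put
$\omega_k=\varepsilon_1+\dots+\varepsilon_k$, $0\le k\le m/2$, in the usual
coordinates. Thus $\omega_k=\pi_k$ for $k<m/2-1$. For $l=[m/2]$ we have
$\omega_l=2\pi_l$, and if $m=2l$ then $\omega_{l-1}=\pi_{l-1}+\pi_l$. The group
$\Spin_4$ counts as a single factor, with half-spin weights $\pi_1,\pi_2$.

The \emph{degree} of $\lambda=\sum a_i\pi_i$, and of a pair $(\lambda;\mu)$, is
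$\sum a_i$. A nonzero element of a monoid is \emph{indecomposable} if it is not a
sum of two nonzero elements. Congruences are modulo $2$, the symbol $\delta_i^j$ is
the Kronecker delta, and $\binom x2=x(x-1)/2$ for every integer $x$.

\section{Preliminaries}\label{s_pre}

\subsection{Counting roots}\label{ss_roots}
For a set $M$ of dominant weights of a connected reductive group $K$, let $d_K(M)$
be the number of positive roots nonorthogonal to some element of $M$. The positive
roots not counted are those of the Dynkin diagram left after deleting the nodes
involved in $M$. In particular, $\dim X_I=d_G(\{\pi_i\mid i\in I\})$.

If the nodes involved are $1,\dots,k$ with $k\le m$, then $d_K(M)$ equals
$k(2m-k-1)/2$ for $\SL_m$ and $k(2m-k)$ for $\Sp_{2m}$. For $k=m+1$, with
nonexistent nodes ignored, one has to add $1$ to either expression. For $\Spin_m$
and $M=\{\omega_1,\dots,\omega_k\}$ we get $k(m-k-1)$.

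\subsection{Small modules of classical groups}\label{ss_class}
Let $V$ be the tautological module. The following facts can be found in
\cite[Ch.~VIII, \S\,13]{Bo} and \cite[Chs.~5,~6]{GW}.

For $\SL_m$ we have $R(\pi_k)=\wedge^kV$ and
$V\otimes V^*\simeq R(\pi_1+\pi_{m-1})\oplus\FF$.

For $\Sp_{2m}$, multiplication by the invariant bivector and contraction with the
form generate an action of $\mathfrak{sl}_2$ on $\wedge V$ that commutes with the
group, and
\begin{equation}\label{eq_Lef}
\wedge V\simeq\bigoplus_{k=0}^m R(\pi_k)\otimes\Sym^{m-k}\FF^2,\qquad
\wedge^iV\simeq\bigoplus_{\substack{0\le k\le\min(i,2m-i)\\ k\equiv i}}R(\pi_k).
\end{equation}

For $\Spin_m$ we have $\Sym^2V\simeq R(2\omega_1)\oplus\FF$ and
\begin{equation}\label{eq_orth}
\wedge^kV\simeq\wedge^{m-k}V\simeq R(\omega_k)\ \ (k<m/2),\qquad
\wedge^lV\simeq R(2\pi_{l-1})\oplus R(2\pi_l)\ \ (m=2l).
\end{equation}
The last two summands are the eigenspaces of the Hodge star. The spin module
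$\Sigma_m$ has weights $\frac12(\pm\varepsilon_1\pm\dots\pm\varepsilon_{[m/2]})$.
For even $m$ it splits into the half-spin modules $\Sigma_m^\pm$ according to the
parity of the number of minus signs. Comparing weights gives the restrictions to
$\Spin_p\cdot\Spin_q$, where $p+q=m$:
\begin{equation}\label{eq_spin}
\begin{aligned}
\Sigma_m&\simeq(\Sigma_p^+\oplus\Sigma_p^-)\otimes\Sigma_q
&&(p\text{ even},\ q\text{ odd}),\\
\Sigma_m^\pm&\simeq\Sigma_p\otimes\Sigma_q &&(p,q\text{ odd}),\\
\Sigma_m^+&\simeq(\Sigma_p^+\otimes\Sigma_q^+)\oplus(\Sigma_p^-\otimes\Sigma_q^-)
&&(p,q\text{ even}).
\end{aligned}
\end{equation}

\subsection{Small modules of exceptional groups}\label{ss_exc}
We use the following classical decompositions; see the tables in \cite{MP,OV,Sl}.
For $G=\mathsf F_4,\mathsf E_6,\mathsf E_7$, the smallest nontrivial module $U$ is
$R_G(\pi_4)$, $R_G(\pi_1)$, $R_G(\pi_7)$, and $\mathfrak g$ is $R_G(\pi_1)$,
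$R_G(\pi_2)$, $R_G(\pi_1)$, respectively. The restrictions that we need are as
follows. They also fix the numbering of nodes in $\mathsf A_5$ and $\mathsf D_6$.
\[
\begin{array}{l|l|l}
G\supset H& U|_H&\mathfrak g/\mathfrak h\\ \hline
\mathsf F_4\supset\mathsf B_4&\FF\oplus R(\pi_1)\oplus R(\pi_4)&R(\pi_4)\\
\mathsf E_6\supset\mathsf C_4&R(\pi_2)&\\
\mathsf E_6\supset\mathsf A_5\cdot\mathsf A_1&R(\pi_1+\pi'_1)\oplus R(\pi_4)&\\
\mathsf E_6\supset\mathsf F_4&\FF\oplus R(\pi_4)&R(\pi_4)\\
\mathsf E_7\supset\mathsf A_7&R(\pi_2)\oplus R(\pi_6)&R(\pi_4)\\
\mathsf E_7\supset\mathsf D_6\cdot\mathsf A_1&R(\pi_1+\pi'_1)\oplus R(\pi_6)
&R(\pi_5+\pi'_1)
\end{array}
\]
We also need the squares
\begin{equation}\label{eq_sq}
\begin{aligned}
\mathsf F_4:&\quad \wedge^2U\simeq R(\pi_3)\oplus\mathfrak g,\qquad
\wedge^2\mathfrak g\simeq R(\pi_2)\oplus\mathfrak g;\\
\mathsf E_6:&\quad \wedge^2U\simeq R(\pi_3),\qquad
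\Sym^2U\simeq R(2\pi_1)\oplus U^*;\\
\mathsf E_7:&\quad \Sym^2U\simeq R(2\pi_7)\oplus\mathfrak g,
\end{aligned}
\end{equation}
and, for $\mathsf B_4$ with $V=R(\pi_1)$, $\mathfrak h=\wedge^2V=R(\pi_2)$,
$\Sigma=R(\pi_4)$, the products
\begin{equation}\label{eq_B4}
\begin{aligned}
V\otimes\Sigma&\simeq R(\pi_1+\pi_4)\oplus\Sigma,&
\mathfrak h\otimes\Sigma&\simeq R(\pi_2+\pi_4)\oplus R(\pi_1+\pi_4)\oplus\Sigma,\\
\wedge^2\Sigma&\simeq R(\pi_3)\oplus\mathfrak h,&
\wedge^2\mathfrak h&\simeq R(\pi_1+\pi_3)\oplus\mathfrak h.
\end{aligned}
\end{equation}

\section{Restricted branching monoids of spherical actions}\label{s_gen}

In this section $X_I$ is $H$-spherical and $\Gamma=\Gamma_I(G,H)$.

\subsection{Freeness}
The algebra $\FF[G]$ is factorial and its units are constant \cite{Pop}. For a
character $\lambda$ of $P_I^-$ put
\[
A_\lambda=\{f\in\FF[G]\mid f(xp)=\lambda(p)^{-1}f(x)
\text{ for all }x\in G,\ p\in P_I^-\}.
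\]
By the Borel--Weil theorem, $A_\lambda\simeq R_G(\lambda)$ under left translations
if $\lambda\in\Lambda_I^+(G)$, and $A_\lambda=0$ otherwise. A
\emph{semi-invariant of weight $(\lambda;\mu)$} is a nonzero $B_H$-eigenvector of
weight $\mu$ in $A_\lambda$. Thus $\Gamma$ is the set of weights of
semi-invariants.

\begin{proposition}\label{prop_free}
The monoid $\Gamma$ is free. Its indecomposable elements are the weights of the
semi-invariants that are prime in $\FF[G]$.
\end{proposition}

\begin{proof}
The ratio of two semi-invariants of equal weight is a $B_H$-invariant rational
function on $X_I$, hence a constant. So $\Gamma$ is isomorphic to the multiplicative
monoid of semi-invariants modulo scalars. The connected group $B_H\times P_I^-$
permutes the finitely many prime divisors of a semi-invariant and therefore fixes
each of them. Hence the prime factors of a semi-invariant are semi-invariants, and
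unique factorization gives both claims.
\end{proof}

\subsection{A criterion of completeness}
For $E\subset\Gamma$ put $d(E)=d_H(\{\mu\mid(\lambda;\mu)\in E\})$.

\begin{theorem}\label{thm_ineq}
Every finite set $E$ of indecomposable elements of $\Gamma$ satisfies
\[
|E|+d(E)\le|I|+\dim X_I.
\]
\end{theorem}

\begin{proof}
Write the Weyl dimension formula as
\[
\dim R(\nu)=\prod_{\alpha>0}
\Bigl(1+\frac{\langle\nu,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}\Bigr).
\]
Let $D(N)$ be the sum of $\dim R_G(\lambda)$ over all $\lambda\in\Lambda_I^+(G)$ of
degree at most $N$. There are $O(N^{|I|})$ terms. In each of them at most
$\dim X_I$ factors differ from $1$, and these factors are $O(N)$. Hence
$D(N)=O(N^{|I|+\dim X_I})$.

Now consider the sums $(\lambda;\mu)=\sum_{e\in E}a_ee$ with integers
$N<a_e\le2N$. By Proposition~\ref{prop_free} they are $N^{|E|}$ distinct elements
of $\Gamma$. Their degrees are at most $CN$, where $C=2\sum_{e\in E}\deg e$. For
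each of them, $d(E)$ positive roots of $H$ satisfy
$\langle\mu,\alpha^\vee\rangle\ge N$, so $\dim R_H(\mu)\ge cN^{d(E)}$ with $c>0$
depending only on $H$. Therefore $cN^{|E|+d(E)}\le D(CN)$, and we let
$N\to\infty$.
\end{proof}

\begin{corollary}\label{cor_crit}
Let $E=E_1\cup E_2$, and suppose that
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item $E_1$ is the set of all elements of $\Gamma$ of degree $1$;
\item $E_2$ consists of elements of $\Gamma$ of degree $2$ that do not lie in
$E_1+E_1$;
\item $|E|=|I|+\dim X_I-d(E)$.
\end{enumerate}
Then $E$ is the set of all indecomposable elements of $\Gamma$.
\end{corollary}

\begin{proof}
The only element of degree $0$ is $(0;0)$, so the elements of $E$ are
indecomposable by (E1) and (E2). If there were a further indecomposable element
$e$, then $d(E\cup\{e\})\ge d(E)$, and by (E3) the set $E\cup\{e\}$ would violate
Theorem~\ref{thm_ineq}.
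\end{proof}

\subsection{Two constructions of elements of degree 2}

\begin{proposition}\label{prop_W}
Let $(\lambda;\mu)$ and $(\lambda';\mu')$ be distinct indecomposable elements of
$\Gamma$, and let $\alpha$ be a simple root of $H$ with
$\langle\mu,\alpha^\vee\rangle=\langle\mu',\alpha^\vee\rangle=1$. Then
$(\lambda+\lambda';\mu+\mu'-\alpha)\in\Gamma$.
\end{proposition}

\begin{proof}
Let $f,g$ be the corresponding prime semi-invariants. Choose root vectors
$x\in\mathfrak h_\alpha$ and $y\in\mathfrak h_{-\alpha}$ with $[x,y]=\alpha^\vee$.
They act on $\FF[G]$ as derivations, and $x(yf)=f$, $x(yg)=g$. Put
\[
w=f\cdot yg-g\cdot yf\in A_{\lambda+\lambda'}.
\]
Then $xw=fg-gf=0$. The root vectors of the other simple roots commute with $y$, so
they also kill $w$. As $w$ has weight $\mu+\mu'-\alpha$, it remains to show that
$w\ne0$. If $w=0$ then $f$ divides $yf$, because $f$ and $g$ are nonproportional
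primes. The quotient lies in $A_0=\FF$. This is impossible, since $yf$ is nonzero
and its weight differs from that of $f$.
\end{proof}

\begin{proposition}\label{prop_contr}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $G=\SL_n$, $H=\SO_n$, and $0\le k<i\le n/2$. Then $R_H(2\omega_k)$
occurs in $R_G(2\pi_i)$.
\item Let $G=\SL_{2n}$, $H=\Sp_{2n}$, $1\le k\le\min(i-1,2n-i+1)$, and
$k\not\equiv i$. Then $R_H(\pi_k)$ occurs in $R_G(\pi_1+\pi_i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V$ be the tautological module. For $j\le i$, the submodule
$R_G(\pi_j+\pi_i)\subset\wedge^jV\otimes\wedge^iV$ contains
$(v_1\wedge\dots\wedge v_j)\otimes(v_1\wedge\dots\wedge v_i)$ for all linearly
independent $v_1,\dots,v_i$, because this tensor is proportional to a $G$-translate
of the highest weight vector. It suffices to send one such tensor, by an
$H$-equivariant linear map, to a highest weight vector of the required weight.

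Let $e_{\pm1},e_{\pm2},\dots$ be weight vectors of $V$ of weights
$\pm\varepsilon_1,\pm\varepsilon_2,\dots$, with $(e_r,e_{-r})=1$ for $r>0$. Then
$\zeta=e_1\wedge\dots\wedge e_k$ is a highest weight vector for $H$ of weight
$\varepsilon_1+\dots+\varepsilon_k$. The form defines $H$-equivariant contractions
\[
c\colon\wedge^aV\otimes\wedge^bV\to\wedge^{a-1}V\otimes\wedge^{b-1}V,\qquad
\partial\colon\wedge^aV\to\wedge^{a-2}V.
\]
Each is the signed sum over all ways of deleting two vectors and multiplying by
their scalar product; for $c$, one vector is taken from each tensor factor.

(a) Since $n-2k\ge i-k$, there are orthonormal vectors $u_1,\dots,u_{i-k}$
orthogonal to $e_{\pm1},\dots,e_{\pm k}$. Put
$\xi=u_1\wedge\dots\wedge u_{i-k}\wedge\zeta$. Among the factors of $\xi$, the only
nonzero scalar products are $(u_r,u_r)=1$. Hence
$c^{\,i-k}(\xi\otimes\xi)=\pm(i-k)!\,\zeta\otimes\zeta$.

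(b) Write $i=k+1+2t$. Then $t\ge0$ and $k+t\le n$. Put
$\eta=\bigwedge_{r=k+1}^{k+t}(e_r\wedge e_{-r})$ and
$\xi=\zeta\wedge e_{-k}\wedge\eta$. As $e_k$ is a factor of $\xi$, the tensor
$e_k\otimes\xi$ lies in $R_G(\pi_1+\pi_i)$. We have
$c(e_k\otimes\xi)=\pm\zeta\wedge\eta$ and
$\partial^{\,t}(\zeta\wedge\eta)=\pm t!\,\zeta$.
\end{proof}

\section{The restricted branching monoids in cases (C2) and (C3)}\label{s_main}

\subsection{Reductions}
Sphericity passes from $I$ to every subset $I'\subset I$, and $\Gamma_{I'}(G,H)$ is
generated by those generators of $\Gamma_I(G,H)$ whose first component lies in
$\Lambda^+_{I'}(G)$. Taking dual modules, or twisting by an automorphism of $G$,
preserves multiplicities. By \cite{VK}, these operations carry a spherical triple
$(G,H,I)$ to a spherical triple, and they carry generators to generators. We call
the first operation \emph{duality}.

\subsection{The symmetric subgroup case}
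A subgroup of $G$ is \emph{symmetric} if it is the fixed point group of an
automorphism of order $2$.

\begin{theorem}[{\cite[Theorem~5.6]{AP2}}]\label{thm_sym}
Let $G$ be simple, let $H$ be a symmetric subgroup that is not a Levi subgroup, and
let $I\ne\varnothing$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $X_I$ is $H$-spherical if and only if, up to duality and automorphisms of
$G$, the pair $(G,H)$ appears in Table~\textup{\ref{t_sym}} and $I$ is contained in
one of the sets listed for it.
\item For each triple in Table~\textup{\ref{t_sym}}, the monoid $\Gamma_I(G,H)$ is
free of the stated rank, and its set of indecomposable elements is $E_1\cup E_2$.
\end{enumerate}
\end{theorem}

\subsection{The case \texorpdfstring{$G=\SL_n$}{G=SL(n)}}
Write $\FF^n=V_1\oplus V_2\oplus\cdots$ with simple $H$-modules $V_t$. Let $Z$ be
the identity component of the group of all elements of $G$ that are scalar on each
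$V_t$, and let $\chi_t$ be the character of $Z$ on $V_t$. If $X_I$ is
$H$-spherical, then it is $ZH$-spherical, and restriction of weights identifies the
two monoids. So we may assume that $Z\subset H$.

\begin{theorem}[{\cite[Theorem~5.9]{AP2}}]\label{thm_sl}
Let $G=\SL_n$, let $H\supset Z$ be neither a Levi subgroup nor a symmetric
subgroup, and let $I$ differ from $\varnothing$, $\{1\}$, and $\{n-1\}$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $X_I$ is $H$-spherical if and only if, up to duality, $H'$ appears in
Table~\textup{\ref{t_sl}} and $I$ is contained in one of the sets listed for it.
\item For each triple in Table~\textup{\ref{t_sl}}, the monoid $\Gamma_I(G,H)$ is
free of the stated rank, and its set of indecomposable elements is $E_1\cup E_2$.
\end{enumerate}
\end{theorem}

\begin{remark}
Parts (1) are the classification theorems \cite[Theorems~4.2 and~5.2]{HNOO} and
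\cite[Theorem~1.7]{AP1}, which are quoted in \cite{AP2} as they are here. Parts (2)
are the statements proved in \cite{AP2}, and we prove them in
\S\S\,\ref{s_C2},\,\ref{s_C3}. From parts (1) we use only the existence of an open
$B_H$-orbit for the listed triples.
\end{remark}

\subsection{The tables}
The cases are numbered as in \cite[Tables~3 and~4]{AP2}. We write
$(\lambda;\mu_1\mid\mu_2\mid\cdots)$ for the list
$(\lambda;\mu_1),(\lambda;\mu_2),\dots$. If $E_2$ is not mentioned, it is empty.
When one formula gives $E_1$ for several rows, the rows record only $|E_1|$. In
Cases 4 and 5 of Table~\ref{t_sym} we put $a=[p/2]$ and $b=[q/2]$. In Case~5.4 the
half-spin modules $\Sigma^+$ have highest weights $\pi_n$, $\pi_a$, $\pi'_b$.

In Cases 1--5 of Table~\ref{t_sl}, $V_t$ is the tautological module of the $t$th
factor of $H'$. If $\pi^{(t)}_k$ are the fundamental weights of this factor, then
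$E_1$ consists of all pairs
\begin{equation}\label{eq_E1}
\Bigl(\pi_i;\ \sum_t\bigl(\pi^{(t)}_{k_t}+i_t\chi_t\bigr)\Bigr),\qquad
i\in I,\quad \sum_ti_t=i,\quad 0\le i_t\le\dim V_t,
\end{equation}
where $k_t=i_t$ for a factor $\SL$, while $k_t\equiv i_t$ and
$0\le k_t\le\min(i_t,\dim V_t-i_t)$ for a factor $\Sp$. We omit the zero character
$\sum(\dim V_t)\chi_t$ in Cases 1.2 and 2.2.

{\small\renewcommand{\arraystretch}{1.2}
\begin{longtable}{|c|L{2.7cm}|L{3.1cm}|L{7.6cm}|}
\caption{Symmetric subgroups}\label{t_sym}\\
\hline No.&Conditions&Rank&Indecomposable elements\\ \hline\endfirsthead
\hline No.&Conditions&Rank&Indecomposable elements\\ \hline\endhead
1&\pair{$G=\SL_n$, $H=\SO_n$, $n\ge3$}\\ \hline
1.1, 1.2&$I=\{i\}$, $2i\le n$&$i+1$&
$E_1$: $(\pi_i;\omega_i)$, and also $(\pi_i;2\pi_{i-1})$ if $n=2i$\newline
$E_2$: $(2\pi_i;2\pi_k)$, $0\le k\le i-1-\delta_n^{2i}$\\ \hline
2&\pair{$G=\SL_{2n}$, $H=\Sp_{2n}$, $n\ge2$\newline
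$E_1$: $(\pi_i;\pi_k)$ with $i\in I$, $0\le k\le\min(i,2n-i)$, $k\equiv i$}\\ \hline
2.1&$I=\{1,i\}$, $2\le i\le n$&$i+1$&$|E_1|=[i/2]+2$\newline
$E_2$: $(\pi_1+\pi_i;\pi_k)$, $2\le k\le i-1$, $k\not\equiv i$\\ \hline
2.2&$I=\{1,i\}$, $i>n$&$2n-i+2$&$|E_1|=[(2n-i)/2]+2$\newline
$E_2$: $(\pi_1+\pi_i;\pi_k)$, $2\le k\le 2n-i+1$, $k\not\equiv i$\\ \hline
2.3&$I=\{i,i+1\}$, $i<n$&$i+2$&$|E_1|=i+2$\\ \hline
2.4&$I=\{1,2,3\}$&$6-\delta_n^2$&$|E_1|=5-\delta_n^2$;\quad
$E_2$: $(\pi_1+\pi_3;\pi_2)$\\ \hline
2.5&$I=\{1,2,2n{-}1\}$, $n\ge3$&$6$&$|E_1|=4$\newline
$E_2$: $(\pi_1+\pi_{2n-1};\pi_2)$, $(\pi_2+\pi_{2n-1};\pi_3)$\\ \hline
3&\pair{$G=\Sp_{2n}$, $H=\Sp_{2p}\times\Sp_{2q}$, $p+q=n$, $p\ge q\ge1$\newline
$E_1$: $(\pi_i;\pi_k+\pi'_l)$ with $i=k+l+2t\in I$, \ $k,l,t\ge0$, \ $k+t\le p$,
\ $l+t\le q$}\\ \hline
3.1&$q=1$, $I=\{i,j\}$, $i<j$&$7-\delta_i^1-\delta_j^{i+1}-\delta_j^n$&
$|E_1|=6-\delta_i^1-\delta_j^n$\newline
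$E_2$: $(\pi_i+\pi_j;\pi_{i-1}+\pi_{j-1})$ if $j\ge i+2$\\ \hline
3.2&$q\ge2$, $I=\{1,2\}$&$6$&$|E_1|=6$\\ \hline
3.3&$q\ge2$, $I=\{3\}$&$7-\delta_p^2-\delta_q^2$&
$|E_1|=6-\delta_p^2-\delta_q^2$;\quad $E_2$: $(2\pi_3;\pi_2+\pi'_2)$\\ \hline
3.4&$q\ge2$, $I=\{n\}$&$q+1$&$|E_1|=q+1$\\ \hline
3.5&$q=2$, $I=\{i\}$, $4\le i\le n-1$&$7-\delta_i^{n-1}$&
$|E_1|=6-\delta_i^{n-1}$\newline
$E_2$: $(2\pi_i;\pi_{i-1}+\pi_{i-3}+\pi'_2)$\\ \hline
4&\pair{$G=\Spin_{2n+1}$, $H=\Spin_p\cdot\Spin_q$, $p+q=2n+1\ge7$, $p$ even}\\ \hline
4.1&$q=1$, $I=S$&$2n$&$E_1$: $(\pi_k;\omega_k\mid\omega_{k-1})$, $1\le k\le n-1$;
$(\pi_n;\pi_{n-1}\mid\pi_n)$\\ \hline
4.2&$p,q\ge3$, $I=\{1\}$&$3$&$E_1$: $(\pi_1;\omega_1\mid\omega'_1)$;\quad
$E_2$: $(2\pi_1;0)$\\ \hline
4.3&$p,q\ge3$, $I=\{n\}$&$\min(p,q)+1$&
$E_1$: $(\pi_n;\pi_{a-1}+\pi'_b\mid\pi_a+\pi'_b)$\newline
$E_2$: $(2\pi_n;\omega_{a-k}+\pi'_{b-k})$, $1\le k\le\min(a,b)$;\newline
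$(2\pi_n;\pi_{a-k}+\pi'_{b+1-k})$, $2\le k\le\min(a,b+1)$\\ \hline
5&\pair{$G=\Spin_{2n}$, $H=\Spin_p\cdot\Spin_q$, $p+q=2n\ge8$, $p\ge q$}\\ \hline
5.1&$q=1$, $I=S$&$2n-1$&$E_1$: $(\pi_k;\pi_k\mid\pi_{k-1})$, $1\le k\le n-2$;
$(\pi_{n-1};\pi_{n-1})$, $(\pi_n;\pi_{n-1})$\newline
$E_2$: $(\pi_{n-1}+\pi_n;\pi_{n-2})$\\ \hline
5.2&$q\ge3$, $I=\{1\}$&$3$&$E_1$: $(\pi_1;\omega_1\mid\omega'_1)$;\quad
$E_2$: $(2\pi_1;0)$\\ \hline
5.3&$q\ge3$ odd, $I=\{n\}$&$b+1$&$E_1$: $(\pi_n;\pi_a+\pi'_b)$\newline
$E_2$: $(2\pi_n;\pi_{a-b+k}+\pi'_k)$, $0\le k\le b-1$\\ \hline
5.4&$q\ge4$ even, $I=\{n\}$&$b+1$&
$E_1$: $(\pi_n;\pi_a+\pi'_b\mid\pi_{a-1}+\pi'_{b-1})$\newline
$E_2$: $(2\pi_n;\pi_{a-b+k}+\pi'_k)$, $0\le k\le b-2$\\ \hline
6&\pair{$G=\mathsf F_4$, $H=\mathsf B_4$}\\ \hline
6.1&$I=\{1,4\}$&$6$&$E_1$: $(\pi_1;\pi_2\mid\pi_4)$,
$(\pi_4;0\mid\pi_1\mid\pi_4)$\newline $E_2$: $(\pi_1+\pi_4;\pi_3)$\\ \hline
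6.2&$I=\{2\}$&$5$&
$E_1$: $(\pi_2;\pi_2\mid\pi_3\mid\pi_1+\pi_3\mid\pi_1+\pi_4\mid\pi_2+\pi_4)$\\ \hline
6.3&$I=\{3\}$&$5$&
$E_1$: $(\pi_3;\pi_1\mid\pi_2\mid\pi_3\mid\pi_4\mid\pi_1+\pi_4)$\\ \hline
7&\pair{$G=\mathsf E_6$, $H=\mathsf C_4$}\\ \hline
7.1&$I=\{1\}$&$3$&$E_1$: $(\pi_1;\pi_2)$;\quad $E_2$: $(2\pi_1;0\mid\pi_4)$\\ \hline
8&\pair{$G=\mathsf E_6$, $H=\mathsf A_5\cdot\mathsf A_1$}\\ \hline
8.1&$I=\{1\}$&$3$&$E_1$: $(\pi_1;\pi_1+\pi'_1\mid\pi_4)$;\quad
$E_2$: $(2\pi_1;\pi_2)$\\ \hline
9&\pair{$G=\mathsf E_6$, $H=\mathsf F_4$}\\ \hline
9.1&$I=\{1,2\}$&$5$&$E_1$: $(\pi_1;0\mid\pi_4)$, $(\pi_2;\pi_1\mid\pi_4)$\newline
$E_2$: $(\pi_1+\pi_2;\pi_3)$\\ \hline
9.2&$I=\{1,3\}$&$5$&$E_1$: $(\pi_1;0\mid\pi_4)$,
$(\pi_3;\pi_1\mid\pi_3\mid\pi_4)$\\ \hline
10&\pair{$G=\mathsf E_7$, $H=\mathsf A_7$}\\ \hline
10.1&$I=\{7\}$&$4$&$E_1$: $(\pi_7;\pi_2\mid\pi_6)$;\quad
$E_2$: $(2\pi_7;0\mid\pi_4)$\\ \hline
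11&\pair{$G=\mathsf E_7$, $H=\mathsf D_6\cdot\mathsf A_1$}\\ \hline
11.1&$I=\{7\}$&$3$&$E_1$: $(\pi_7;\pi_1+\pi'_1\mid\pi_6)$;\quad
$E_2$: $(2\pi_7;\pi_2)$\\ \hline
\end{longtable}

\begin{longtable}{|c|L{2.7cm}|L{3.1cm}|L{7.6cm}|}
\caption{The remaining subgroups of $\SL_n$}\label{t_sl}\\
\hline No.&Conditions&Rank&Indecomposable elements\\ \hline\endfirsthead
\hline No.&Conditions&Rank&Indecomposable elements\\ \hline\endhead
1&\pair{$H'=\Sp_{2p}\times\SL_q$, $n=2p+q$, $p\ge2$, $q\ge1$}\\ \hline
1.1&$I=\{1,2\}$&$6-\delta_q^1$&$|E_1|=6-\delta_q^1$\\ \hline
1.2&$I=\{1,n-1\}$&$6-\delta_q^1$&$|E_1|=4$\newline
$E_2$: $(\pi_1+\pi_{n-1};\pi_2)$, and also $(\pi_1+\pi_{n-1};0)$ if $q\ge2$\\ \hline
1.3&$q=1$, $I=\{i\}$, $3\le i\le p$&$i+1$&$|E_1|=i+1$\\ \hline
1.4&$q\ge2$, $I=\{3\}$&$7-\delta_p^2-\delta_q^2$&
$|E_1|=6-\delta_p^2-\delta_q^2$\newline
$E_2$: $(2\pi_3;\pi_2+\pi'_2+4\chi_1+2\chi_2)$\\ \hline
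1.5&$p=2$, $I=\{i\}$, $4\le i\le q$&$7$&$|E_1|=6$\newline
$E_2$: $(2\pi_i;\pi_2+\pi'_{i-1}+\pi'_{i-3}+4\chi_1+(2i-4)\chi_2)$\\ \hline
2&\pair{$H'=\Sp_{2p}\times\Sp_{2q}$, $n=2p+2q$, $p\ge q\ge2$}\\ \hline
2.1&$I=\{1,2\}$&$7$&$|E_1|=7$\\ \hline
2.2&$I=\{1,n-1\}$&$7$&$|E_1|=4$;\quad
$E_2$: $(\pi_1+\pi_{n-1};0\mid\pi_2\mid\pi'_2)$\\ \hline
3&\pair{$H'=\Sp_{2p}\times\SL_q\times\SL_r$, $n=2p+q+r$, $p\ge2$,
$q\ge r\ge1$}\\ \hline
3.1&$I=\{2\}$&$7-\delta_q^1-\delta_r^1$&$|E_1|=7-\delta_q^1-\delta_r^1$\\ \hline
4&\pair{$H'=\Sp_{2p}\times\Sp_{2q}\times\SL_r$, $n=2p+2q+r$, $p\ge q\ge2$,
$r\ge1$}\\ \hline
4.1&$I=\{2\}$&$8-\delta_r^1$&$|E_1|=8-\delta_r^1$\\ \hline
5&\pair{$H'=\Sp_{2p}\times\Sp_{2q}\times\Sp_{2r}$, $n=2p+2q+2r$,
$p\ge q\ge r\ge2$}\\ \hline
5.1&$I=\{2\}$&$9$&$|E_1|=9$\\ \hline
6&\pair{$H=\Spin_7$ acting on its spin module, $n=8$}\\ \hline
6.1&$I=\{2\}$&$4$&$E_1$: $(\pi_2;\pi_1\mid\pi_2)$;\quad
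$E_2$: $(2\pi_2;0\mid2\pi_3)$\\ \hline
\end{longtable}}

\begin{remark}
We have made three small adjustments to the arXiv text of \cite{AP2}, all concerning
Table~\ref{t_sym}. In Case~3.1 the condition printed as $j\le i+2$ should read
$j\ge i+2$, as the rank stated there also indicates. In Cases 4.2 and 5.2 we write
$\omega_1$ in place of $\pi_1$, which matters for the factors $\Spin_3$ and
$\Spin_4$. Finally, a few sets in Cases 2.1--2.3, such as $\{1,2\}$, are not
maximal, so we have stated the classification in terms of inclusion.
\end{remark}

\section{The monoids \texorpdfstring{$\Gamma_I(G,H)$}{Gamma} in case (C2)}
\label{s_C2}

We verify the conditions of Corollary~\ref{cor_crit} for the sets $E=E_1\cup E_2$
of Table~\ref{t_sym}. Case numbers refer to that table.

\subsection{Preliminary remarks}\label{ss_rem}
Condition (E3) is arithmetic. In every row, $|E|$ is the entry in the column
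``Rank''. Table~\ref{t_dim} gives the nodes of $H$ involved in $E$ and the two root
counts obtained from \S\,\ref{ss_roots}. In every row, $|I|+\dim X_I-d(E)$ equals
that same entry. Semicolons separate the factors of $H$, and $[k,l]$ is the set of
existing nodes with numbers from $k$ to $l$. The longest computation is in
Case~3.1:
\begin{align*}
\dim X_I-d(E)&=(2n-2)-(2i-3)-(2j-2i-3)-(2n-2j-1)
-\delta_i^1-\delta_j^{i+1}-\delta_j^n\\
&=5-\delta_i^1-\delta_j^{i+1}-\delta_j^n .
\end{align*}

{\small\renewcommand{\arraystretch}{1.3}
\begin{longtable}{|l|l|l|L{5.3cm}|}
\caption{Root counts for Table~\ref{t_sym}}\label{t_dim}\\
\hline No.&Nodes involved&$\dim X_I$&$d(E)$\\ \hline\endfirsthead
\hline No.&Nodes involved&$\dim X_I$&$d(E)$\\ \hline\endhead
\hline\endfoot
1&those of $\omega_1,\dots,\omega_i$&$i(n-i)$&$i(n-i-1)$\\
2.1&$[1,i]$&$i(2n-i)+i-1$&$i(2n-i)$\\
2.2&$[1,2n-i+1]$&$i(2n-i)+i-1$&$(2n-i+1)(i-1)$\\
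2.3&$[1,i+1]$&$(i+1)(2n-i-1)+i$&$(i+1)(2n-i-1)$\\
2.4, 2.5&$[1,3]$&$6n-6$&$6n-9+\delta_n^2$\\
3.1&$[i{-}2,i]\cup[j{-}2,j]$; all&$n^2{-}\binom i2{-}\binom{j-i}2{-}(n{-}j)^2$&
$(n-1)^2+1-\binom{i-2}2-\binom{j-i-2}2$\newline
${}-(n{-}j{-}1)^2+\delta_i^1+\delta_j^{i+1}+\delta_j^n$\\
3.2&$[1,2]$; $[1,2]$&$4n-4$&$4n-8$\\
3.3&$[1,3]$; $[1,3]$&$6n-12$&$6n-18+\delta_p^2+\delta_q^2$\\
3.4&$[p-q,p]$; all&$\binom{p+q+1}2$&$p^2+q^2-\binom{p-q}2$\\
3.5&$[i-4,i]$; all&$n^2-\binom i2-(n-i)^2$&
$(n-2)^2+4-\binom{i-4}2$\newline${}-(n-i-2)^2+\delta_i^{n-1}$\\
4.1&all&$n^2$&$n(n-1)$\\
4.2, 5.2&those of $\omega_1$; $\omega'_1$&$p+q-2$&$p+q-4$\\
4.3, $p<q$&all; $[b-a,b]$&$\binom{a+b+1}2$&$a(a-1)+b^2-\binom{b-a}2$\\
4.3, $p>q$&$[a-b-1,a]$; all&$\binom{a+b+1}2$&$a(a-1)+b^2-\binom{a-b-1}2$\\
5.1&all&$n(n-1)$&$(n-1)^2$\\
5.3&$[a-b,a]$; all&$\binom{a+b+1}2$&$a^2+b^2-\binom{a-b}2$\\
5.4&$[a-b,a]$; all&$\binom{a+b}2$&$a(a-1)+b(b-1)-\binom{a-b}2$\\
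6&all&$20$&$16$\\
7&$2,4$&$16$&$14$\\
8&$1,2,4$; all&$16$&$14$\\
9&$1,3,4$&$26$&$23$\\
10&$2,4,6$&$27$&$24$\\
11&$1,2,6$; all&$27$&$25$\\
\end{longtable}}

The disjointness of $E_2$ and $E_1+E_1$ is also read off from Table~\ref{t_sym}.
Let $(\lambda;\mu)\in E_2$. In Cases 1, 2, 4, 5, 7, and 10, every element of
$E_1+E_1$ with first component $\lambda$ involves a fundamental weight of $H$ that
$\mu$ does not involve. In Cases 6, 8, 9, and 11, $\mu$ is a fundamental weight of
$H$ not involved in $E_1$. In Cases 3.1, 3.3, and 3.5, $\mu$ involves $\pi_{j-1}$,
$\pi_2$, and $\pi'_2$, respectively. Only one element of $E_1$ involves this weight,
and subtracting it from $(\lambda;\mu)$ leaves a nondominant second component.

It remains to decompose the modules $R_G(\pi_i)$, $i\in I$, and to show that
$E_2\subset\Gamma_I(G,H)$. For classical $G$ we write $V$ for the tautological
module. In Cases 3--5, $V=V_1\oplus V_2$ is the decomposition that defines $H$.

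\subsection{Cases 1 and 2}
As $R_G(\pi_i)=\wedge^iV$, the sets $E_1$ are given by \eqref{eq_orth} and
\eqref{eq_Lef}. Proposition~\ref{prop_contr} supplies all elements of $E_2$ except
$(\pi_2+\pi_{2n-1};\pi_3)$ in Case~2.5. That element is dual to
$(\pi_1+\pi_{2n-2};\pi_3)$, which the proposition supplies because $n\ge3$.

\subsection{Case 3}
The algebra $\mathfrak{sl}_2$ of \S\,\ref{ss_class} acts diagonally on
$\wedge V=\wedge V_1\otimes\wedge V_2$. By \eqref{eq_Lef}, the multiplicity of
$R_H(\pi_k+\pi'_l)$ in $R_G(\pi_i)$ therefore equals that of $\Sym^{n-i}\FF^2$ in
$\Sym^{p-k}\FF^2\otimes\Sym^{q-l}\FF^2$. By the Clebsch--Gordan formula, it is $1$
if $i=k+l+2t$ with $0\le t\le\min(p-k,q-l)$, and $0$ otherwise. This gives $E_1$.
The elements of $E_2$ result from Proposition~\ref{prop_W} with the following data:
\[
\begin{array}{llll}
\text{Case 3.1:}&(\pi_i;\pi_{i-1}+\pi'_1),&(\pi_j;\pi_{j-1}+\pi'_1),
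&\alpha=2\pi'_1;\\
\text{Case 3.3:}&(\pi_3;\pi_1),&(\pi_3;\pi_1+\pi'_2),&\alpha=2\pi_1-\pi_2;\\
\text{Case 3.5:}&(\pi_i;\pi_{i-1}+\pi'_1),&(\pi_i;\pi_{i-3}+\pi'_1),
&\alpha=2\pi'_1-\pi'_2.
\end{array}
\]

\subsection{Cases 4 and 5}
Each fundamental module of $G$ is a spin module, a half-spin module, or an exterior
power $\wedge^iV=\bigoplus_k\wedge^{i-k}V_1\otimes\wedge^kV_2$. Hence
\eqref{eq_spin} and \eqref{eq_orth} give $E_1$. We turn to $E_2$.

In Cases 4.2 and 5.2, the module $\Sym^2V\simeq R_G(2\pi_1)\oplus\FF$ has two
independent $H$-invariants, one in each $\Sym^2V_t$. This gives $(2\pi_1;0)$.

In Case 4.3, the module $R_G(2\pi_n)=\wedge^{a+b}V$ contains
$\wedge^{a+k}V_1\otimes\wedge^{b-k}V_2$ and
$\wedge^{a-k}V_1\otimes\wedge^{b+k}V_2$. By \eqref{eq_orth}, these give the two
series in $E_2$.

In Case 5.1, the module $R_G(\pi_{n-1}+\pi_n)=\wedge^{n-1}V$ contains
$\wedge^{n-2}V_1\otimes V_2\simeq R_H(\pi_{n-2})$.

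In Cases 5.3 and 5.4, let $0\le k<q/2-1$. The summand
$W=\wedge^{n-k}V_1\otimes\wedge^kV_2$ of $\wedge^nV$ is isomorphic to
$R_H(\pi_{a-b+k}+\pi'_k)$. The Hodge star carries $W$ to the different summand
$\wedge^{p-n+k}V_1\otimes\wedge^{q-k}V_2$. So $W$ lies in neither eigenspace, and
its projection to $R_G(2\pi_n)$ is nonzero.

\subsection{Cases 6 and 9}
The restrictions of $U$ and $\mathfrak g$ are given in \S\,\ref{ss_exc}. In Case~6,
substituting them into \eqref{eq_sq} and cancelling gives, in the notation of
\eqref{eq_B4},
\[
R_G(\pi_3)|_H\simeq V\oplus(V\otimes\Sigma)\oplus\wedge^2\Sigma,\qquad
R_G(\pi_2)|_H\oplus\mathfrak h\oplus\Sigma\simeq
\wedge^2\mathfrak h\oplus(\mathfrak h\otimes\Sigma)\oplus\wedge^2\Sigma .
\]
Now \eqref{eq_B4} yields $E_1$. In Case~9, two applications of \eqref{eq_sq} give
\[
R_G(\pi_3)|_H\simeq\wedge^2\bigl(\FF\oplus R_H(\pi_4)\bigr)
\simeq R_H(\pi_4)\oplus R_H(\pi_3)\oplus R_H(\pi_1).
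\]
In each of Cases 6.1 and 9.1, two elements of $E_1$ have second component $\pi_4$.
Proposition~\ref{prop_W}, applied to them with $\alpha=2\pi_4-\pi_3$, gives the
element of $E_2$.

\subsection{Cases 7, 8, 10, and 11}
Here $I=\{i\}$ and $R_G(\pi_i)=U$, so $E_1$ is given in \S\,\ref{ss_exc}. By
\eqref{eq_sq} we have $\Sym^2U\simeq R_G(2\pi_i)\oplus Q$, where $Q=U^*$ for
$\mathsf E_6$ and $Q=\mathfrak g$ for $\mathsf E_7$. It suffices to see that each
required module occurs more often in $\Sym^2U$ than in $Q$.

In Case 7, the module $U=R_H(\pi_2)\subset\wedge^2\FF^8$ carries an invariant
quadratic form. Also, the wedge product $\Sym^2U\to\wedge^4\FF^8$ sends
$(e_1\wedge e_2)\cdot(e_3\wedge e_4)$ to a highest weight vector of weight $\pi_4$.
So $\FF$ and $R_H(\pi_4)$ occur in $\Sym^2U$. Neither occurs in
$Q\simeq R_H(\pi_2)$.

In Case 8, $U=(\FF^6\otimes\FF^2)\oplus\wedge^2(\FF^6)^*$. The symmetric squares of
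the two summands contain $\wedge^2\FF^6\otimes\wedge^2\FF^2$ and
$\wedge^4(\FF^6)^*$. Both are isomorphic to $R_H(\pi_2)$, which occurs once in $Q$.

In Case 10, $U=\wedge^2\FF^8\oplus\wedge^2(\FF^8)^*$. The symmetric square of each
summand contains $\wedge^4\FF^8=R_H(\pi_4)$, which occurs once in $Q$. The tensor
product of the two summands contains $\FF$, which does not occur in $Q$.

In Case 11, $U=(\FF^{12}\otimes\FF^2)\oplus R_H(\pi_6)$. Each summand $W$ is
symplectic, so $\Sym^2W\simeq\mathfrak{sp}(W)$ contains
$\mathfrak{so}_{12}=R_H(\pi_2)$. This module occurs once in $Q$.

Theorem~\ref{thm_sym} is proved.

\section{The monoids \texorpdfstring{$\Gamma_I(G,H)$}{Gamma} in case (C3)}
\label{s_C3}

We apply Corollary~\ref{cor_crit} again. Case numbers now refer to
Table~\ref{t_sl}, and $V=\FF^n$.

\subsection{Preliminary remarks}
Condition (E3) follows from Table~\ref{t_dim2}, which is read as in
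\S\,\ref{ss_rem}.

{\small\renewcommand{\arraystretch}{1.3}
\begin{longtable}{|l|l|l|l|}
\caption{Root counts for Table~\ref{t_sl}}\label{t_dim2}\\
\hline No.&Nodes involved&$\dim X_I$&$d(E)$\\ \hline\endfirsthead
\hline No.&Nodes involved&$\dim X_I$&$d(E)$\\ \hline\endhead
\hline\endfoot
1.1&$[1,2]$; $[1,2]$&$2n-3$&$2n-7+\delta_q^1$\\
1.2&$[1,2]$; $1,q-1$&$2n-3$&$2n-7+\delta_q^1$\\
1.3&$[1,i]$&$i(n-i)$&$i(n-i-1)$\\
1.4&$[1,3]$; $[1,3]$&$3n-9$&$3n-15+\delta_p^2+\delta_q^2$\\
1.5&all; $[i-4,i]$&$i(q+4-i)$&$4+\binom q2-\binom{i-4}2-\binom{q-i}2$\\
2&$[1,2]$; $[1,2]$&$2n-3$&$2n-8$\\
3&$[1,2]$; $[1,2]$; $[1,2]$&$2n-4$&$2n-10+\delta_q^1+\delta_r^1$\\
4&$[1,2]$; $[1,2]$; $[1,2]$&$2n-4$&$2n-11+\delta_r^1$\\
5&$[1,2]$; $[1,2]$; $[1,2]$&$2n-4$&$2n-12$\\
6&all&$12$&$9$\\
\end{longtable}}

\subsection{Cases 1--5}
The module $R_G(\pi_i)=\wedge^iV$ is the direct sum of the products
$\bigotimes_t\wedge^{i_t}V_t$ with $\sum i_t=i$. Together with \eqref{eq_Lef}, this
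shows that \eqref{eq_E1} lists all elements of degree $1$. The set $E_2$ is nonempty
in four rows.

In Cases 1.2 and 2.2, the module $R_G(\pi_1+\pi_{n-1})\oplus\FF\simeq V\otimes V^*$
contains $V_1\otimes V_1^*$ and $V_2\otimes V_2^*$, on which $Z$ acts trivially.
Each of these contains an invariant. For a symplectic factor it also contains the
second fundamental module. Hence $E_2\subset\Gamma_I(G,H)$. The second fundamental
weight of a symplectic factor is not involved in $E_1$, and for $q\ge2$ every
element of $E_1$ involves some fundamental weight of $H'$. So $E_2$ does not meet
$E_1+E_1$.

In Cases 1.4 and 1.5, the element of $E_2$ results from Proposition~\ref{prop_W}
with $\alpha=2\pi_1-\pi_2$ and the following pairs:
\[
\begin{array}{lll}
\text{Case 1.4:}&(\pi_3;\pi_1+3\chi_1),&(\pi_3;\pi_1+\pi'_2+\chi_1+2\chi_2);\\
\text{Case 1.5:}&(\pi_i;\pi_1+\pi'_{i-3}+3\chi_1+(i-3)\chi_2),
&(\pi_i;\pi_1+\pi'_{i-1}+\chi_1+(i-1)\chi_2).
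\end{array}
\]
It involves $\pi_2$. The only element of $E_1$ involving $\pi_2$ also involves
$\pi'_1$ in Case~1.4 and $\pi'_{i-2}$ in Case~1.5, and the element of $E_2$ does
not. So the latter is not in $E_1+E_1$.

\subsection{Case 6}
We have $H\subset\SO_8$, and $\mathfrak h$ is the image of the standard subalgebra
$\mathfrak{so}_7\subset\mathfrak{so}_8$ under triality. Hence
$\wedge^2V\simeq\mathfrak{so}_8\simeq R_H(\pi_2)\oplus R_H(\pi_1)$, which gives
$E_1$. By Proposition~\ref{prop_contr}(a), the restriction of $R_G(2\pi_2)$ to
$\SO_8$ contains $R_{\SO_8}(2\omega_1)\oplus\FF\simeq\Sym^2V$. As $V=R_H(\pi_3)$,
this contains $R_H(2\pi_3)$ and $\FF$. Neither $2\pi_3$ nor $0$ is a sum of two
weights from $\{\pi_1,\pi_2\}$, so (E2) holds.

Theorem~\ref{thm_sl} is proved.

\end{document}
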